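\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=blue]{hyperref}

\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\si}{\sigma}
\newcommand{\Om}{\Omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\RR}{\mathbb R}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\supp}{\operatorname{supp}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\title[A sharp criterion for effective potentials]{A sharp criterion for the boundedness of effective potentials in string compactifications}
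\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Douglas conjectured that the effective potential of a warped compactification is bounded below on a conformal class of internal metrics of fixed volume. Disconzi, Douglas and Pingali proved this in four space-time dimensions under a bound on the total scalar curvature. We remove that bound and determine exactly when the conjecture holds, for all space-time dimensions $d\ge3$, internal dimensions $n\ge 2$ and smooth homogeneous sources. It is false in general, already for the round spheres of dimension $n\ge3$. We also determine when a given flux restores the lower bound. If the flux may vary in its cohomology class, there is a sharp threshold for its degree.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

To obtain $d$-dimensional physics from string or M theory, one places the remaining $n$ dimensions on a compact manifold $M$. The vacuum energy then becomes a function of the metric and the other fields on $M$, called the effective potential. It contains minus the total scalar curvature, which a rapidly oscillating conformal factor drives to $-\infty$. Douglas \cite{Do} proposed that this instability is cured by the constraint equation for the warp factor $v>0$. His functional \cite[(2.32)]{Do} is
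\begin{equation}\label{potential}
\begin{split}
\cV={}&\frac12\int_M v^2\Big(-R_g+\frac12\sum_{p=1}^n|F^{(p)}|_g^2-\frac2d T_g\Big)dV_g
-\frac{2(d-1)}{d}\int_M|\nabla v|_g^2\,dV_g\\
&+\frac\al2\Big(\frac1{G_N}-\int_M v^{2-\frac4d}\,dV_g\Big).
\end{split}
\end{equation}
Here the $p$-forms $F^{(p)}$ are the fluxes, $T_g$ is the non-classical source, and the multiplier $\al$ fixes Newton's constant $G_N$. The following statement is recorded in \cite[Conjecture 1.1]{DDP}.

\begin{conjecture}[Douglas]\label{conj}
Fix a conformal class on $M$, the volume, and $G_N$. The values of \eqref{potential} at its critical points in $v$ have a lower bound which is independent of the conformal factor and of the fluxes.
\end{conjecture}

Disconzi, Douglas and Pingali \cite[Theorem 2.1]{DDP} studied $d=4$, with a source that scales by $e^{-2\beta\varphi}$ when the metric scales by $e^{2\varphi}$. They obtained a lower bound $K_\eta$ among metrics with $\int_M R_g\,dV_g\le\eta$, provided that $0\le\beta\le1$, or $\beta=n/2$, or a further integral inequality holds. The sequel \cite{DaDP} concerns de Sitter critical points and their stability. We know of no earlier result that removes the curvature hypothesis when $n\geq 3$.

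We settle conjecture \ref{conj} for every $d\ge3$, $n\ge2$ and $\beta\ge0$ (corollary \ref{coro}). For $n\geq3$ the answer is governed by the sign of a conformally invariant eigenvalue problem, which also takes a prescribed flux into account (theorem \ref{main}). In particular, the curvature hypothesis of \cite{DDP} cannot be dropped in general, but it is unnecessary as soon as a flux of degree $p>\max(1,\beta)$ is present. We further show that the bound of \cite{DDP} holds for all $\beta$ when $n\ge3$, with $K_\eta$ linear in $\eta$, and that this rate is optimal. Finally, theorem \ref{flux} lets the fluxes vary in fixed cohomology classes, and identifies the degrees in which they still give a lower bound.

The counterexamples store the volume in a long thin cylinder while the rest of $M$ collapses. Such ``Pinocchio metrics'' go back to Ammann and B\"ar \cite{AB}. Ammann and Jammes \cite{AJ} used them to show that the first positive eigenvalue of the conformal Laplacian is unbounded on a conformal class of fixed volume. The operator relevant here has a smaller gradient coefficient, so their theorem does not apply to it, and we use a pointwise version of their construction. That collapse is necessary for unboundedness when $0\leq\beta\le1$ was observed in \cite[Proposition 2.2]{DDP}.

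\section{Statement of the results}\label{results}

Let $(M,g_0)$ be closed, connected and oriented, of dimension $n\ge2$, and let $d\ge3$. All data are smooth. For $g=e^{2\varphi}g_0$ we have $|F^{(p)}|_g^2=e^{-2p\varphi}|F^{(p)}|^2$, and as in \cite{DDP} we assume
\[
T_g=e^{-2\beta\varphi}T,\qquad \beta\ge0 .
\]
Norms, operators and integrals with no metric indicated refer to $g_0$, whose scalar curvature is $R_0$. Put $b=4(d-1)/d$, $q=2-4/d$ and
\[
L_g=-b\Delta_g+S_g,\qquad S_g=R_g-\frac12\sum_p|F^{(p)}|_g^2+\frac2dT_g .
\]
A critical point of \eqref{potential} is a positive solution of
\begin{equation}\label{critical}
L_gv=-\frac{q\al}2\,v^{q-1},\qquad \int_Mv^q\,dV_g=\frac1{G_N},
\end{equation}
and there $\cV=q\al/(4G_N)$. Thus only $\al<0$ matters. Fix $A>0$, and let $\cS$ be the set of conformal metrics of volume $A$ for which \eqref{critical} is solvable with $\al<0$. By lemma \ref{variational}, the critical value $\cV(g)$ depends only on $g\in\cS$. For $d=4$ it is the functional $\mathfrak F$ of \cite{DDP}. We use the conventions $\inf\emptyset=+\infty$ and $0\cdot\infty=0$.

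The contribution of the fluxes and the source to $e^{2\varphi}S_g$ is $W(x,\varphi(x))$, where
\[
W(\cdot,t)=\frac2d\,e^{2(1-\beta)t}\,T-\frac12\sum_pe^{2(1-p)t}|F^{(p)}|^2 .
\]
Let $W_\infty(x)=\lim_{t\to-\infty}W(x,t)\in[-\infty,+\infty]$. For $n\ge3$ put $a=4(n-1)/(n-2)$. Call $\zeta\in H^1(M)$ \emph{admissible} if it vanishes a.e.\ on $\{W_\infty=+\infty\}$, and define
\begin{gather*}
\cQ(\zeta)=\int_M a|\nabla\zeta|^2+(R_0+W_\infty)\zeta^2,\\
\La=\inf\big\{\cQ(\zeta):\ \zeta\text{ admissible},\ \|\zeta\|_{L^2}=1\big\}\in[-\infty,+\infty].
\end{gather*}
A conformal change of $g_0$ multiplies $W_\infty$ by $e^{-2\varphi}$, so it does not affect the sign of $\La$. There are three cases.

\begin{itemize}
\item[(a)] \emph{Some $F^{(p)}$ with $p>\max(1,\beta)$ is not identically zero.} Then $W_\infty=-\infty$ on an open set, and $\La=-\infty$.
\item[(b)] \emph{There is no such flux and $\beta\le1$.} Then $W_\infty=-\frac12|F^{(1)}|^2$, with $\frac2dT$ added if $\beta=1$, and $\La$ is the first eigenvalue of $-a\Delta+R_0+W_\infty$.
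\item[(c)] \emph{There is no such flux and $\beta>1$.} Put
\[
\tau=\frac2dT-\frac12|F^{(\beta)}|^2,\qquad f=\frac12\sum_{2\le p<\beta}|F^{(p)}|^2,
\]
where $F^{(\beta)}=0$ unless $\beta\in\{2,\dots,n\}$. Then $W_\infty$ equals $+\infty$ on $\{\tau>0\}$, equals $-\infty$ on $\{\tau<0\}\cup\{\tau=0,\,f>0\}$, and equals $-\frac12|F^{(1)}|^2$ elsewhere.
\end{itemize}
If $\beta<1$ and $\La=0$, we are in case (b). The first eigenfunction then gives a conformal metric $g_*$, unique up to scale, with $R_{g_*}=\frac12|F^{(1)}|^2_{g_*}$. Lastly, for $n\geq3$ set
\begin{equation}\label{exponents}
\omega=\sqrt{1-\frac ba}=\sqrt{\frac{n+d-2}{d(n-1)}},\qquad
\ga=\frac{(n-2)\,\omega}{1+\omega},\qquad p_*=\frac{n+2+\ga}2 .
\end{equation}
Note that $b<4<a$, so $0<\omega<1$ and $0<\ga<(n-2)/2$.

\begin{theorem}\label{main}
Let $n\ge3$, $d\ge3$ and $\beta\ge0$. Fix $T$ and the fluxes, and consider the condition
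\begin{equation}\label{U}
\La>0,\qquad\text{or}\qquad \La=0,\ \ \beta<1\ \text{ and }\ \int_MT_{g_*}\,dV_{g_*}>0 .
\end{equation}

\noindent (1) If \eqref{U} fails, then $\inf_\cS\cV>-\infty$.

\smallskip
\noindent (2) If \eqref{U} holds, then $\inf_\cS\cV=-\infty$. When $2<\beta\le1+\ga$, we assume here in addition that $F^{(p)}=0$ for $2\le p<\beta$.

\smallskip
\noindent (3) In all cases there is a constant $C$, independent of the fluxes, such that
\[
\cV(g)\ge-C\Big(1+\max\Big\{0,\int_MR_g\,dV_g\Big\}\Big)\qquad\text{for all }g\in\cS .
\]
The linear rate is optimal. Indeed, if $T$ and the fluxes vanish and the Yamabe invariant of $[g_0]$ is positive, there is $c>0$ such that for each large $\eta$ some $g\in\cS$ has $\int_MR_g\,dV_g\le\eta$ and $\cV(g)\le-c\eta$.
\end{theorem}

\begin{coro}\label{coro}
Let $n\ge2$, $d\ge3$ and $\beta\ge0$. Conjecture \ref{conj} is false in the following cases, and true in all others.
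\begin{itemize}
\item[(i)] $n\ge3$, $\beta<1$, and the Yamabe invariant of $[g_0]$ is positive, or it is zero and $\int_MT_{g_*}dV_{g_*}>0$ for a scalar-flat metric $g_*\in[g_0]$.
\item[(ii)] $n\ge3$, $\beta=1$, and the operator $-a\Delta+R_0+\frac2dT$ is positive definite.
\item[(iii)] $n\ge3$, $\beta>1$, $T\ge0$, and $\int_Ma|\nabla\zeta|^2+R_0\zeta^2>0$ for every nonzero $\zeta\in H^1(M)$ that vanishes a.e.\ on $\{T>0\}$.
\item[(iv)] $n=2$, $\beta>1$, $T\ge0$ and $T\not\equiv0$.
\end{itemize}
\end{coro}

In a physical model, flux quantization fixes the cohomology class of $F^{(p)}$, while its representative is dynamical. The next theorem addresses this situation.

\begin{theorem}\label{flux}
Let $n\ge3$ and $d\ge3$. Fix $T$, $F^{(1)}$ and classes $\mathfrak c_p\in H^p(M;\RR)$ for $2\le p\le n$. Let $\cV_{\inf}$ be the infimum of $\cV(g)$ over all closed forms $F^{(p)}\in\mathfrak c_p$ and all $g$ in the corresponding set $\cS$.

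\smallskip
\noindent (1) If $\beta\le1$ and $\mathfrak c_p\ne0$ for some $2\le p\le p_*$, then $\cV_{\inf}>-\infty$. The same conclusion holds for arbitrary $\beta$ if, for some $2\le p<p_*$, the class $\mathfrak c_p$ has nonzero restriction to an open set on which $T\le0$.

\smallskip
\noindent (2) Suppose that $\beta\le1$, and that $\La>0$ when the fluxes of degree at least two are set to zero. If $\mathfrak c_p=0$ for all $2\le p\le p_*$, then $\cV_{\inf}=-\infty$.
\end{theorem}

\subsection{Discussion of the hypotheses}

Since $1+\ga<n/2$, theorem \ref{main} is an unconditional equivalence for all the exponents $0\le\beta\le1$ and $\beta=n/2$ of \cite[Theorem 2.1(2)]{DDP}. The other alternative allowed there, conformal invariance of $\int_MT_g\,dV_g$, means for a smooth homogeneous source that $\beta=n/2$ or $T\equiv0$.

The extra assumption in theorem \ref{main}-(2) plays no role in corollary \ref{coro}. It cannot simply be deleted: proposition \ref{gap} shows that the conclusion can fail without it when $2<\beta<1+\ga/2$. We do not obtain a complete criterion for fixed fluxes of degree $2\le p<\beta$ in the range $2<\beta\le1+\ga$.

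For $d=4$ the threshold in theorem \ref{flux} is
\[
p_*=\tfrac13\big(n+2+\sqrt{(n-1)(n+2)}\big).
\]
So in the setting of part (2), the classes that bound the potential are exactly those of degree $2,3,4$ when $n=6$, and those of degree $2,3,4,5$ when $n=7$.

By theorem \ref{main}-(3), when $n\ge3$ the curvature must blow up along any sequence with $\cV\to-\infty$. Such a sequence eventually leaves the range of validity of supergravity. Our negative results therefore concern the functional \eqref{potential}, and not the stability of string theory itself.

\section{Proof of theorem \ref{main}}

The letters $c$ and $C$ denote positive constants that may change from line to line. We write $\la_1(L_g)$ for the first eigenvalue of $L_g$, and set $\ell=q/(2-q)=(d-2)/2$,
\[
Q_g(w)=\int_M\big(b|\nabla w|_g^2+S_gw^2\big)dV_g,\qquad
E(g)=\inf_{0\neq w\in H^1}\frac{Q_g(w)}{\|w\|_q^2},
\]
where $\|w\|_q^q=\int_M|w|^q\,dV_g$.

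\begin{lemma}\label{variational}
Let $n\ge2$.

\noindent (1) If $u>0$ is smooth and $H=L_gu/u>0$, then $\la_1(L_g)\ge\min H$ and
\begin{equation}\label{lowerE}
E(g)\ge\Big(\int_MH^{-\ell}\,dV_g\Big)^{-1/\ell}.
\end{equation}
In particular, $E(g)\ge\la_1(L_g)\vol(g)^{-1/\ell}$ whenever $\la_1(L_g)>0$.

\noindent (2) Problem \eqref{critical} is solvable with $\al<0$ if and only if $\la_1(L_g)>0$. In that case equality holds in \eqref{lowerE} for $u=v$, and $\cV(g)=-\frac12G_N^{-2/q}E(g)$.
\end{lemma}

\begin{proof}
Integration by parts gives Picone's identity
\[
Q_g(w)=\int_M\big(Hw^2+bu^2|\nabla(w/u)|_g^2\big)dV_g .
\]
By H\"older's inequality, $\|w\|_q^2\le\int Hw^2dV_g\,(\int H^{-\ell}dV_g)^{1/\ell}$. This proves (1), the last claim being the case where $u$ is a first eigenfunction.

If $v$ solves \eqref{critical} with $\al<0$, then $H$ is a positive multiple of $v^{q-2}$, so $\la_1(L_g)>0$. Both steps above are equalities for $w=u=v$. Hence $E(g)=G_N^{2/q}Q_g(v)$, while $\cV=-\frac12Q_g(v)$. Conversely, suppose $\la_1(L_g)>0$. As $q<2$, a small and a large multiple of the positive first eigenfunction are a subsolution and a supersolution of $L_gu=u^{q-1}$. This equation therefore has a positive solution, and a multiple of it solves \eqref{critical}.
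\end{proof}

The question is thus whether $E$ is bounded above on $\cS$. For $s\in\RR$ put
\[
\nu=n-2-2s,\qquad P(s)=bs^2-4(n-1)s+(n-1)(n-2).
\]
Let $\zeta\in H^1(M)$ and $w=\zeta e^{-s\varphi}$. Using \eqref{conformal} and integrating the term in $\Delta\varphi$ by parts, we find
\begin{equation}\label{identity}
\begin{split}
Q_g(w)=\int_Me^{\nu\varphi}\Big[&b|\nabla\zeta|^2+2\big(2(n-1)-bs\big)\zeta\langle\nabla\zeta,\nabla\varphi\rangle\\
&+P(s)\zeta^2|\nabla\varphi|^2+\big(R_0+W(\cdot,\varphi)\big)\zeta^2\Big].
\end{split}
\end{equation}
Also $\|w\|_q^q=\int_M|\zeta|^qe^{(n-qs)\varphi}$. If $P(s)<0$, the cross term can be absorbed:
\begin{equation}\label{absorbed}
Q_g(w)\le\int_Me^{\nu\varphi}\Big[C|\nabla\zeta|^2-c\,\zeta^2|\nabla\varphi|^2+\big(R_0+W(\cdot,\varphi)\big)\zeta^2\Big].
\end{equation}

From now until section \ref{surfaces} we assume $n\ge3$. Then $P(s)=a(\nu^2/4-\omega^2s^2)$. Hence $P(s)<0$ for $0\le\nu<\ga$, and $P(s)=0$ for $\nu=\ga$. For $\nu=0$, completing the square in \eqref{identity} gives
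\begin{equation}\label{nuzero}
Q_g\big(\zeta e^{-(n-2)\varphi/2}\big)\le\int_Ma|\nabla\zeta|^2+\big(R_0+W(\cdot,\varphi)\big)\zeta^2 .
\end{equation}
The endpoint $\nu=\ga$ will supply supersolutions. For any $s$, \eqref{conformal} shows that $u=e^{-s\varphi}$ satisfies
\[
e^{2\varphi}\frac{L_gu}u=-\big(2(n-1)-bs\big)\big(\Delta\varphi+\nu|\nabla\varphi|^2\big)+P(s)|\nabla\varphi|^2+R_0+W(\cdot,\varphi).
\]
When $\nu=\ga$ we have $2(n-1)-bs=2(n-1)\omega$. With $k=2(n-1)\omega/\ga>0$, the function $H=L_gu/u$ is then given by
\begin{equation}\label{super}
e^{2\varphi}H=-k\frac{\Delta\Phi}\Phi+R_0+W(\cdot,\varphi),\qquad \Phi=e^{\ga\varphi}.
\end{equation}

The next lemma shows that the volume constraint does not prevent collapse.

\begin{lemma}\label{nose}
If $g_1\in[g_0]$ has $\la_1(L_{g_1})>0$ and $\vol(g_1)<A$, then some $g\in\cS$ has $E(g)\ge\frac12E(g_1)$.
\end{lemma}

\begin{proof}
Take $g_1$ as the background metric. By lemma \ref{variational} there is $u>0$ such that $H_1=L_{g_1}u/u$ is positive and $\int H_1^{-\ell}=E(g_1)^{-\ell}$. Let $r$ be the distance to a fixed point and let $\chi$ be the cutoff of the appendix. Put $m=(n-2)/2$, $\kappa=(n+2)/(n-2)$, and
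\begin{equation}\label{nosemetric}
\phi=1+\de\,\chi(r/r_0)\,\varrho^{-m},\qquad \varrho=(r^2+\rho^2)^{1/2},\qquad g=\phi^{4/(n-2)}g_1,
\end{equation}
where $0<\rho\le r_0$. By \eqref{conformal},
\[
H:=\frac{L_gu}u=\phi^{-\kappa}\big(-a\Delta\phi-2b\langle\nabla\phi,\nabla\log u\rangle\big)+\Theta(x,\phi).
\]
Here $\Theta(x,\phi)$ is a finite sum of nonpositive powers of $\phi$ with fixed smooth coefficients, and $\Theta(x,1)=H_1(x)$.

Fix $r_0$ so small that \eqref{barrier} applies and the gradient term is absorbed by the Laplacian term. Since $m\kappa=m+2$, the first summand of $H$ is at least $c\,\de^{1-\kappa}(1-\phi^{-1})^\kappa$ on $\{r\le r_0\}$. On $\{r\ge r_0\}$ it is at least $-C\de$, and $\phi\le1+C\de$ there. The constants do not depend on $\rho$ or $\de$. Given $\theta>0$, we conclude for small $\de$ that
\[
H\ge H_1-C(\theta+\de)\ \text{ on }\{\phi\le1+\theta\},\qquad
H\ge c_\theta\,\de^{1-\kappa}-C\ \text{ on }\{\phi>1+\theta\}.
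\]

For small $\de$ and $\rho=r_0$ we have $\vol(g)<A$. As $\rho\to0$, $\vol(g)\to\infty$, because $r^{-n}$ is not integrable. Choose $\rho$ with $\vol(g)=A$. If $\theta$ and then $\de$ are small, then $H>0$ and
\[
\int_MH^{-\ell}dV_g\le\big(1+C(\theta+\de)\big)E(g_1)^{-\ell}+A\big(c_\theta\de^{1-\kappa}-C\big)^{-\ell}\le2^\ell E(g_1)^{-\ell}.
\]
Now apply lemma \ref{variational}.
\end{proof}

By lemmas \ref{variational} and \ref{nose}, to prove unboundedness it suffices to find conformal metrics with
\begin{equation}\label{collapse}
\la_1(L_{g_i})\ge c>0\qquad\text{and}\qquad\vol(g_i)\to0 .
\end{equation}
If the fluxes are allowed to vary, they may depend on $i$.

\medskip
\noindent\emph{Proof of theorem \ref{main}-(1), $\La<0$}:
There is a bounded admissible $\zeta\ge0$ with $\cQ(\zeta)<0$ and
\begin{equation}\label{dominated}
W(x,t)\le C(1+e^{2t})\qquad\text{for all $t\in\RR$ and a.e.\ }x\in\{\zeta>0\}.
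\end{equation}
In case (a), take a bump function supported where the flux in question is bounded away from zero. In cases (b) and (c), take an admissible function with $\cQ<0$, pass to its absolute value, and truncate it at a large height. Then \eqref{dominated} is clear in case (b). In case (c) it follows from $W\le\tau e^{2(1-\beta)t}$, since $\tau\le0$ a.e.\ on $\{\zeta>0\}$.

Suppose that $g_i=e^{2\varphi_i}g_0\in\cS$ and $E(g_i)\to\infty$. Put $w_i=\zeta e^{-(n-2)\varphi_i/2}$. By \eqref{nuzero}, \eqref{dominated} and the volume constraint, $0<Q_{g_i}(w_i)\le C$. Hence
\[
\|w_i\|_q^q=\int_M\zeta^qe^{(n-q(n-2)/2)\varphi_i}\to0 .
\]
As $n-q(n-2)/2>2$, H\"older's inequality gives $\int\zeta^2e^{2\varphi_i}\to0$. Along a subsequence, $\varphi_i\to-\infty$ a.e.\ on $\{\zeta>0\}$. Apply Fatou's lemma to the nonnegative functions $\zeta^2\big(C(1+e^{2\varphi_i})-W(\cdot,\varphi_i)\big)$. Together with \eqref{nuzero}, it yields $\limsup Q_{g_i}(w_i)\le\cQ(\zeta)<0$, a contradiction.

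\medskip
\noindent\emph{Proof of theorem \ref{main}-(1), $\La=0$}:
We show that $\cS$ is empty. Since $\La>-\infty$, we are not in case (a), and every admissible function vanishes a.e.\ on $\{W_\infty=-\infty\}$. So $\cQ$ is a quadratic form with bounded potential on a closed subspace of $H^1$, and $\La$ is attained by some $\zeta$.

If $\beta\ge1$, then $W(x,t)=W_\infty(x)$ for all $t$ wherever $W_\infty(x)$ is finite. Thus \eqref{nuzero} gives $Q_g(\zeta e^{-(n-2)\varphi/2})\le0$ for every conformal metric $g$.

If $\beta<1$, take $g_0=g_*$ and $s=n/2-\beta$. The polynomial $P$ is convex and negative at $(n-2)/2$. It is also negative at $n/2$, since $P(n/2)=bn^2/4-(n-1)(n+2)$ and $b<4$. Therefore $P(s)<0$, and \eqref{identity} with $\zeta=1$ and $\nu=2\beta-2$ gives
\[
Q_g(e^{-s\varphi})\le\frac2d\int_MT\le0 .
\]
This is a version of the integral obstruction of Kazdan and Warner \cite{KW}. In both cases $\la_1(L_g)\le0$ for all $g\in[g_0]$.

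\medskip
\noindent\emph{Proof of theorem \ref{main}-(2), $\beta\le1$}:
We are in case (b). Changing the background by a first eigenfunction, we may assume that $R_0+W_\infty$ is positive if $\La>0$, and zero if $\La=0$. Take $g=\ve^2g_0$, so that $\ve^2L_g=-b\Delta+R_0+W(\cdot,\log\ve)$.

If $\La>0$, then $\ve^2S_g\to R_0+W_\infty>0$ uniformly as $\ve\to0$. If $\La=0$, then $\ve^2L_g=-b\Delta+\frac2d\ve^{2-2\beta}T$ with $\int T>0$. First order perturbation of the simple eigenvalue $0$ of $-b\Delta$ then gives $\la_1(L_g)\ge c\,\ve^{-2\beta}$. Either way \eqref{collapse} holds.

\medskip
\noindent\emph{Proof of theorem \ref{main}-(2), $\beta>1$}:
We are in case (c) with $\La>0$. Consequently $\tau\ge0$, and
\begin{equation}\label{vanishing}
\zeta\in H^1(M),\quad \zeta=0\text{ a.e.\ on }\{\tau>0\}\quad\Longrightarrow\quad f\zeta=0\text{ a.e.}
\end{equation}
Put $V=R_0-\frac12|F^{(1)}|^2$. The operator $-a\Delta+V+j\tau$ is positive definite for large $j$. Otherwise its normalized first eigenfunctions would be bounded in $H^1$, and a weak limit would be an admissible function of norm one with $\cQ\le0$. After a change of background by the first eigenfunction of such an operator, we have $V>0$ on $\{\tau=0\}$. So there are $c_0,\de_0>0$ with
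\[
V\ge2c_0\quad\text{on }\{\tau\le\de_0\}.
\]
If $f\equiv0$, the metrics $g=\ve^2g_0$ satisfy $\ve^2S_g=V+\ve^{2-2\beta}\tau\ge c_0$ for small $\ve$, and \eqref{collapse} follows.

Suppose that $f\not\equiv0$. Then $\beta>2$, so $\beta>1+\ga$ by hypothesis, and $\tau\not\equiv0$ by \eqref{vanishing}. Put $B=2(\beta-1)/\ga>2$. Choose $B'\in(2,B)$ with $B'\ge2(p-1)/\ga$ for all integers $p<\beta$. Multiplying $g_0$ by a large constant makes $f$ decrease faster than $V$, so we may assume $f\le c_0/(2B')$. For $0<\Phi\le1$, \eqref{super} gives
\begin{equation}\label{singular}
e^{2\varphi}H\ge-k\frac{\Delta\Phi}\Phi+V+\tau\Phi^{-B}-f\Phi^{-B'}.
\end{equation}
As is customary for singular elliptic equations \cite{LM}, we build $\Phi$ from a concave function of the solution of a linear Dirichlet problem.

Let $\de>0$ be a small regular value of $\tau$, let $\Om=\{\tau<\de\}$, and solve
\[
-k\Delta h+c_0h=f+\de\ \text{ in }\Om,\qquad h=0\ \text{ on }\partial\Om .
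\]
Extend $h$ by zero; if $\Om$ is empty, then $h=0$. By the maximum principle, $0<h\le1/B'$ in $\Om$. We claim that $h\to0$ in $L^2$ as $\de\to0$. Indeed,
\[
\int_Mk|\nabla h|^2+c_0h^2=\int_M(f+\de)h,
\]
so $h$ is bounded in $H^1$. Every weak limit vanishes a.e.\ on $\{\tau>0\}$. By \eqref{vanishing}, the right hand side tends to zero, and the claim follows.

For $\ve,t>0$ define
\[
K(t)=\Big(\frac1{B't}+\frac\ve{t^2}\Big)^{-1/B'} .
\]
The function $\theta=tK'/K$ is decreasing, with values in $[1/B',2/B']\subset(0,1)$. Hence $K''/K\le-\theta(1-\theta)/t^2\le-c_1/t^2$, where $c_1=(1-2/B')/B'$. In $\Om$ we obtain
\[
-k\frac{\Delta K(h)}{K(h)}-fK(h)^{-B'}\ge-c_0+\frac{\de h/B'+kc_1|\nabla h|^2-\ve f}{h^2}.
\]
By Hopf's lemma, $\de h/B'+kc_1|\nabla h|^2$ has a positive minimum on $\overline\Om$. Fix $\ve$ so small that the last fraction is nonnegative.

It remains to smooth $K(h)$ near $\partial\Om$. Take a smooth function $\psi$ with $\psi(t)=1$ for $t\le1$, $1\le\psi\le2$ on $[1,2]$, and $\psi(t)=t$ for $t\ge2$. For small $\si\in(0,\de)$ put
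\[
\Phi=K\big(\si\psi(h/\si)\big).
\]
This function is smooth and positive on $M$. Since $K(t)^{B'}\le B't$, it satisfies $\Phi\le1$ and $\Phi^{B'}\le B'(h+2\si)$.

On $\{h\ge2\si\}$, \eqref{singular} gives $e^{2\varphi}H\ge V-c_0\ge c_0$. On $\{h<2\si\}$ and for small $\si$, we have $\tau\ge\de/2$, $|\Delta\Phi|/\Phi\le C\si^{-2}$ and $c\si^{-2}\le\Phi^{-B'}\le C\si^{-2}$, with constants independent of $\si$. On this set, therefore,
\[
e^{2\varphi}H\ge c\,\si^{-2B/B'}-C\si^{-2}\ge c_0
\]
once $\si$ is small. Since $\varphi\le0$, it follows that $H\ge c_0$ on $M$. As $\de\to0$ we have $\Phi\to0$ in measure, so $\vol(g)=\int\Phi^{n/\ga}\to0$. This proves \eqref{collapse}.

\medskip
\noindent\emph{Proof of theorem \ref{main}-(3)}:
Put $I=\int e^{(n-2)\varphi}|\nabla\varphi|^2$. By \eqref{conformal} and the volume constraint,
\[
\int_MR_g\,dV_g=(n-1)(n-2)I+\int_MR_0e^{(n-2)\varphi}\ge(n-1)(n-2)I-C .
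\]
Take $w=\min(1,e^{\beta\varphi})$. Then $|\nabla w|\le\beta|\nabla\varphi|$ and $w^2T_g\le\max|T|$. Discarding the fluxes in \eqref{identity} with $s=0$, we get $Q_g(w)\le C(1+I)$. The set where $e^{n\varphi}\le A/(2\vol(g_0))$ has $g$-volume at most $A/2$, and $w\ge c$ on its complement. Hence $\|w\|_q\ge c$, and the estimate follows.

For optimality, choose $g_1\in[g_0]$ with positive scalar curvature, and consider \eqref{nosemetric} with $\de$ small and fixed. We have $R_g=\phi^{-\kappa}(-a\Delta\phi+R_{g_1}\phi)$. By \eqref{barrier}, $c\le R_g\le C$ uniformly in $\rho$, while $\vol(g)\to\infty$ as $\rho\to0$. Rescaling to volume $A$ gives, for every large $\la$, a metric with $c\la\le R_g\le C\la$. It satisfies $\int R_g\,dV_g\le CA\la$ and, by lemma \ref{variational}, $E(g)\ge c\la A^{-1/\ell}$. \hfill$\qed$

\medskip
\noindent\emph{Proof of corollary \ref{coro}, $n\ge3$}:
Setting the fluxes to zero increases $Q_g$. By lemma \ref{variational}, this enlarges $\cS$ and lowers $\cV$. So, in any dimension, the conjecture holds if and only if $\cV$ is bounded below for vanishing fluxes. In that situation the extra assumption of theorem \ref{main}-(2) is satisfied, and \eqref{U} reduces to (i)--(iii). For (iii), note that $\La$ is attained whenever it is finite. \hfill$\qed$

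\section{Fluxes in a fixed cohomology class}

\noindent\emph{Proof of theorem \ref{flux}-(1)}:
Let $\mathcal U=M$ in the first alternative, and let $\mathcal U$ be the given open set in the second. By Poincar\'e duality there is a closed $(n-p)$-form $\vartheta$, compactly supported in $\mathcal U$, with $\int F^{(p)}\wedge\vartheta=1$ for all $F^{(p)}\in\mathfrak c_p$. The inequality $p\le p_*$ means that $2p-2-n\le\ga$. We can therefore choose
\[
0<\nu\le\ga\qquad\text{with}\qquad0\le2p-2-\nu\le n,
\]
and with $\nu<\ga$ in the second alternative. Let $s=(n-2-\nu)/2>0$.

In the first alternative take $\zeta=1$. In the second take $\zeta=\zeta_0^j$, where $\zeta_0\in C_c^\infty(\mathcal U)$, $0\le\zeta_0\le1$, $\zeta_0=1$ on $\supp\vartheta$, and $2j-2\ge qj$. In both, $|\nabla\zeta|^2+\zeta^2\le C\zeta^q$, and $e^{2(1-\beta)\varphi}T\le C(1+e^{2\varphi})$ on $\supp\zeta$. The Cauchy--Schwarz inequality and the volume constraint give
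\[
1\le C\int_M\zeta^2e^{(\nu+2-2p)\varphi}|F^{(p)}|^2\int_Me^{(2p-2-\nu)\varphi}\le C\int_M\zeta^2e^{(\nu+2-2p)\varphi}|F^{(p)}|^2 .
\]
Let $g\in\cS$ and $w=\zeta e^{-s\varphi}$. By \eqref{identity} in the first alternative and \eqref{absorbed} in the second,
\[
0<Q_g(w)\le C\int_M\zeta^q\big(e^{\nu\varphi}+e^{(\nu+2)\varphi}\big)-c .
\]
Put $Y=\|w\|_q^q=\int\zeta^qe^{(n-qs)\varphi}$. Since $0<\nu<\nu+2<n-qs<n$, H\"older's inequality gives $Y\le C$ and $0<Q_g(w)\le CY^{\nu/(n-qs)}-c$. Thus $Y\ge c$ and $Q_g(w)\le C$. So $E(g)\le C$, uniformly in the fluxes.

\medskip
\noindent\emph{Proof of theorem \ref{flux}-(2)}:
We pass the flux through many thin tubes and inflate them while the rest of $M$ collapses. The balance between the number and the radius of the tubes resembles that in the homogenization of perforated domains \cite{CM}.

Choose the background so that $R_0+W_\infty\ge3c_0>0$, where $W_\infty$ is computed without the fluxes of degree at least two. By Young's inequality, since $\beta\le1$,
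\begin{equation}\label{fluxH}
R_0+W(\cdot,\varphi)\ge2c_0-Ce^{2\varphi}-\frac12\sum_{p\ge2}e^{2(1-p)\varphi}|F^{(p)}|^2 .
\end{equation}
Take $F^{(p)}=0$ for $2\le p\le p_*$. If $p>p_*$, then $n<2p-2$. By theorem \ref{serre}, $\mathfrak c_p$ is a real linear combination of Poincar\'e duals of closed submanifolds of codimension $p$ with trivial normal bundle. These submanifolds have dimension less than $n/2$. We may thus assume that they are pairwise disjoint, for all $p$ together, and that they have disjoint tubular neighborhoods. We describe the construction near one of them, $\Sigma$, using the normal coordinates $y\in\RR^p$ of the appendix.

Choose numbers $t,\mu,m$ such that
\begin{equation}\label{parameters}
0<t<\frac pn,\qquad\mu>(p-1)(1-t),\qquad\ga<m<p-2,\qquad m-2\mu>t\ga .
\end{equation}
This is possible because $p-2>(n-2+\ga)/2>\ga$, and because at the limiting values $t=p/n$, $\mu=(p-1)(1-p/n)$, $m=p-2$ we have
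\[
m-2\mu-t\ga=\frac pn\,(2p-2-n-\ga)>0 .
\]
Let $\ve\to0$ be a parameter common to all the submanifolds. Define $X\to\infty$, $\de$ and $\rho$ by
\[
\ve=X^{t-(m-2\mu)/\ga},\qquad\de=X^{-\mu},\qquad\rho=\de/X .
\]
Pick points $y_1,\dots,y_N$ with $|y_j|\le r_0$ such that the balls $B(y_j,2\de)$ are disjoint and $c\de^{-p}\le N\le C\de^{-p}$. Fix $\xi\in C_c^\infty(B(0,1))$ with integral one. The closed form
\[
\frac1{N\rho^p}\sum_j\xi\Big(\frac{y-y_j}\rho\Big)\,dy^1\wedge\dots\wedge dy^p
\]
is Poincar\'e dual to $\Sigma$ and has norm at most $CX^p$. Let $F^{(p)}\in\mathfrak c_p$ be the appropriate linear combination of these forms.

With $\varrho_j=(|y-y_j|^2+\rho^2)^{1/2}$, put
\[
\Psi=1+\si\de^{m+2}\sum_j\chi\Big(\frac{|y-y_j|}\de\Big)\varrho_j^{-m}
\]
near each $\Sigma$, and $\Psi=1$ elsewhere. Define $g$ by $e^\varphi=\ve\Psi^{1/\ga}$, so that $\Phi=\ve^\ga\Psi$ in \eqref{super}. Outside the sets $\{|y-y_j|\le\de\}$ we have $|\Delta\Psi|\le C\si$ and $\Psi\le1+\si\de^2$. Fix $\si\in(0,1)$ so small that $k|\Delta\Psi|\le c_0$ there. On $\{|y-y_j|\le\de\}$, \eqref{barrier} gives
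\[
-k\frac{\Delta\Psi}\Psi\ge c\,\frac{\Psi-1}\Psi\,\varrho_j^{-2}.
\]

On $\{|y-y_j|\le\rho\}$ we have $\Psi\ge cX^{m-2\mu}\to\infty$. So for small $\ve$ the fluxes of degree at least two vanish on $\{\Psi\le2\}$. On that set $e^\varphi\le C\ve$, and \eqref{super} and \eqref{fluxH} give $e^{2\varphi}H\ge c_0-C\ve^2$. Hence $H\ge1$ there.

A point of $\{\Psi>2\}$ has $|y-y_j|\le\de$ for some $j$, and at that point
\[
c\,X^t(\rho/\varrho_j)^{m/\ga}\le e^\varphi\le C\,X^t(\rho/\varrho_j)^{m/\ga}.
\]
Since $m>\ga$ and $\varrho_j\ge\rho$, we get $\varrho_je^\varphi\le C\rho X^t\to0$. On the support of the flux, $\varrho_j\le2\rho$, and so
\[
\varrho_j^2\,e^{2(1-p)\varphi}|F^{(p)}|^2\le CX^{2[(p-1)(1-t)-\mu]}\to0 .
\]
Thus both negative terms in \eqref{fluxH} are $o(\varrho_j^{-2})$. For small $\ve$ we conclude that $e^{2\varphi}H\ge c\varrho_j^{-2}\ge e^{2\varphi}$. Therefore $H\ge1$ on all of $M$.

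Finally, $mn/\ga>n\ge p$. The $g$-volume of the part of $\{\Psi>2\}$ near $\Sigma$ is thus at most
\[
CNX^{tn}\rho^p\int_{\RR^p}(1+|z|^2)^{-mn/(2\ga)}\,dz\le CX^{tn-p}\to0 .
\]
The $g$-volume of $\{\Psi\le2\}$ is at most $C\ve^n$. This proves \eqref{collapse}. \hfill$\qed$

\section{The case $n=2$}\label{surfaces}

We now complete the proof of corollary \ref{coro}. As before, we may assume that the fluxes vanish.

If $\beta\le1$ or $T\equiv0$, the Gauss--Bonnet theorem and the volume constraint give $Q_g(1)\le C$. Hence $E\le C$ on $\cS$. For $d=4$ this bound is in \cite{DDP}.

Suppose that $\beta>1$ and $T<0$ somewhere. Take $s=1/2$, so that $\nu=-1$ and $P(s)=b/4-2<0$. Let $\zeta=\zeta_0^j$, where $0\le\zeta_0\le1$ is a nonzero bump function supported in $\{T<0\}$, and $(2j-2)(2\beta-1)\ge2j$. For $g\in\cS$ and $w=\zeta e^{-\varphi/2}$, \eqref{absorbed} and Young's inequality give
\[
0<Q_g(w)\le C\int_M\zeta_0^{2j-2}e^{-\varphi}-2c\int_M\zeta^2e^{(1-2\beta)\varphi}\le C-c\int_M\zeta^2e^{(1-2\beta)\varphi}.
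\]
By Jensen's inequality, $\int\zeta^2\varphi\ge-C$, and then $\|w\|_q^q\ge\int\zeta^2e^{(2-q/2)\varphi}\ge c$. Again $E\le C$.

It remains to treat $\beta>1$, $T\ge0$, $T\not\equiv0$. We distribute the area among many small spheres. Fix a smooth $\psi\ge0$ of mean value one, supported in a small disc inside $\{T>0\}$. Given $J$, choose disjoint isothermal coordinate discs $\{|z_j|\le2\}$, $1\le j\le J$, away from $\supp\psi$. For $0<\rho_j\le1$ put
\[
\theta_j=-\chi(|z_j|)\log(\rho_j^2+|z_j|^2).
\]
The function $-\Delta\theta_j$ is positive on $\{|z_j|\le1\}$, and is bounded elsewhere uniformly in $\rho_j$. So there is a constant $\la$, independent of the $\rho_j$, with $\la+R_0\ge1$ and $\la+R_0-2\sum_j\Delta\theta_j\ge1$. Solve $-2\Delta\xi=\la(1-\psi)$, and let
\[
\varphi=\log\ve+\xi+\sum_j\theta_j .
\]
For small $\ve$ we have $e^{2\varphi}S_g\ge1$ on $M$, because the source term is at least $c\,\ve^{2-2\beta}$ on $\supp\psi$.

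Write $e^{2\xi}g_0=\mu_j(z_j)^2|dz_j|^2$ on the $j$th disc. For $t\in[A/2,2A]$ choose $\rho_j=\ve\mu_j(0)\sqrt{\pi J/t}$. On $\{|z_j|\le1\}$,
\[
g=\frac{\ve^2\mu_j^2\,|dz_j|^2}{(\rho_j^2+|z_j|^2)^2},\qquad
S_g\ge-2\Delta_g\theta_j=\frac{8\pi J}t\,\frac{\mu_j(0)^2}{\mu_j(z_j)^2}.
\]
Thus $S_g\ge2\pi J/A$ on neighborhoods of the centers that do not depend on $\ve$. Outside these neighborhoods $e^{2\varphi}\le C\ve^2$, so $S_g\ge c\,\ve^{-2}$. As $\ve\to0$, the area of each disc tends to $t/J$, and the total area tends to $t$. For small $\ve$ we can therefore choose $t$ so that the area is $A$. Then $g\in\cS$ and $E(g)\ge2\pi JA^{-1-1/\ell}$. Since $J$ is arbitrary, $\cV$ is unbounded below. \hfill$\qed$

\section{Examples}

Consider the round conformal class on $S^n$, $n\ge3$, with $T=0$. Without flux, $\La>0$, and this is the simplest counterexample to conjecture \ref{conj}. Any fixed nonzero $n$-form flux makes the potential bounded below, by theorem \ref{main}-(1). If the flux may vary in its cohomology class, the potential is unbounded again, by theorem \ref{flux}-(2), since $p_*<n$.

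Next let $g_0$ be a Ricci-flat metric on a Calabi--Yau threefold, and let $d=4$. If $T\ge0$ and $T\not\equiv0$, the conjecture fails for every $\beta$. Suppose that $\beta=3$ and that the only flux is a fixed three-form. Then the potential is unbounded below exactly when $T\ge|F^{(3)}|^2$ everywhere, with strict inequality somewhere. On the other hand, suppose that the class of $F^{(3)}$ has a nonzero period on a cycle disjoint from $\supp T$. Then theorem \ref{flux}-(1) gives a lower bound for any $\beta$, uniform over that class.

Our last example shows that some restriction is needed in theorem \ref{main}-(2). It requires $\ga>2$, which for $d=4$ means $n\ge8$.

\begin{prop}\label{gap}
Let $2<\beta<1+\ga/2$. Suppose that $T\ge0$ vanishes only at $x_0$, to infinite order, and that the only flux is a two-form with $F^{(2)}(x_0)\ne0$. Then $\La=+\infty$, but $\inf_\cS\cV>-\infty$.
\end{prop}

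\begin{proof}
We have $W_\infty=+\infty$ off $x_0$, so $\La=+\infty$. For the lower bound we use an iteration of De Giorgi type. Let $g\in\cS$, and put $\nu=2\beta-2<\ga$, $U=e^{\nu\varphi/2}$ and $\mu=4/\nu\in(0,2)$. For $\zeta$ supported in a fixed small ball about $x_0$, \eqref{absorbed} and $Q_g>0$ give
\[
\int_M\zeta^2\big(|\nabla U|^2+U^{2-\mu}\big)\le C\int_M\big(U^2(|\nabla\zeta|^2+\zeta^2)+T\zeta^2\big).
\]
Let $B_r=B_r(x_0)$, $I(r)=r^{-n}\int_{B_r}U^2$, $J=I(2r)+r^2\sup_{B_{2r}}T$ and $2^*=2n/(n-2)$. A standard cutoff and the Sobolev inequality yield
\[
r^{-n}\int_{B_r}U^{2-\mu}\le Cr^{-2}J,\qquad r^{-n}\int_{B_r}U^{2^*}\le CJ^{2^*/2}.
\]
Write $2=\theta(2-\mu)+(1-\theta)2^*$ with $0<\theta<1$. By H\"older's inequality,
\[
I(r)\le CJ\big(r^{-2}J^{\mu/2}\big)^\theta .
\]
Hence there is $\ve>0$, independent of $g$, such that $J\le2\ve(2r)^\nu$ implies $I(r)\le\ve r^\nu$. Choose a small $r_1$ such that $r^2\sup_{B_{2r}}T\le\ve(2r)^\nu$ for $r\le r_1$.

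If $I(r_1)\le\ve r_1^\nu$, induction gives $I(2^{-j}r_1)\to0$, contradicting $U(x_0)>0$. Thus $\int e^{\nu\varphi}\ge c$. For $w=e^{-s\varphi}$ with $s=(n-2-\nu)/2$, H\"older's inequality now gives $\|w\|_q\ge c$. Also $Q_g(w)\le C\int e^{\nu\varphi}+\frac2d\int T\le C$ by \eqref{identity}. Therefore $E(g)\le C$.
\end{proof}

\appendix
\section{Conventions and formulae}

We take $\Delta=\operatorname{div}\nabla$. The function $\chi:[0,\infty)\to[0,1]$ is a fixed smooth cutoff, equal to one on $[0,1]$ and supported in $[0,2)$. For $g=e^{2\varphi}g_0$,
\begin{equation}\label{conformal}
\begin{split}
R_g&=e^{-2\varphi}\big(R_0-2(n-1)\Delta\varphi-(n-1)(n-2)|\nabla\varphi|^2\big),\\
\Delta_gu&=e^{-2\varphi}\big(\Delta u+(n-2)\langle\nabla\varphi,\nabla u\rangle\big).
\end{split}
\end{equation}

Let $\Sigma\subset M$ be a closed submanifold of codimension $p\ge3$ with trivial normal bundle; a point is allowed. An orthonormal framing and the normal exponential map give coordinates $y\in\RR^p$ transverse to $\Sigma$. They satisfy $\langle\nabla y^i,\nabla y^j\rangle=\de^{ij}+O(|y|)$ and $\Delta y^i=O(1)$. Let $0<m<p-2$ and $\varrho=(|y-y_0|^2+\rho^2)^{1/2}$. There are constants $c,C>0$ such that, for all small $r_0$, all $|y_0|\le r_0$ and all $0<\rho\le r_0$,
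\begin{equation}\label{barrier}
c\,\varrho^{-m-2}\le-\Delta\varrho^{-m}\le C\varrho^{-m-2},\qquad|\nabla\varrho^{-m}|\le C\varrho^{-m-1}\qquad\text{on }\{|y|\le2r_0\}.
\end{equation}
Indeed, the Euclidean Laplacian in $y$ satisfies
\[
-\Delta_y\varrho^{-m}=m\varrho^{-m-2}\Big(p-(m+2)\frac{|y-y_0|^2}{\varrho^2}\Big)\ge m(p-2-m)\varrho^{-m-2},
\]
and $|(\Delta-\Delta_y)\varrho^{-m}|\le Cr_0\varrho^{-m-2}$.

\begin{theorem}[{Serre \cite[Chapter V]{Se}}]\label{serre}
If $n\le2p-2$, every class in $H^p(M;\mathbb Z)$ has a nonzero multiple which is the pullback of the generator of $H^p(S^p;\mathbb Z)$ under a map $M\to S^p$.
\end{theorem}

The map can be taken smooth. The preimage of a regular value is then a closed submanifold with trivial normal bundle, Poincar\'e dual to that multiple.

\end{document}
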